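\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\proof}{\noindent{\sc Proof: }}
\newcommand{\qed}{{\sc Q.e.d.}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bd}{\partial_\infty\Gamma}
\newcommand{\cI}{\mathcal I}
\newcommand{\sln}{PSL(n,\mathbb R)}
\newcommand{\sld}{PSL(2,\mathbb R)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\title{Nested Simplices, Surface Groups and Frenet Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

In \cite{H}, N. Hitchin discovered an analogue of Teichm\"uller space
for the group $\sln$. Let $\Gamma$ be the fundamental group of a closed
orientable surface $S$ of genus at least $2$, and let $n\geq 2$. A
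representation of $\Gamma$ in $\sln$ is {\em Fuchsian} if it has the
form $\iota\circ\rho_0$, where $\rho_0:\Gamma\to\sld$ is discrete and
faithful and $\iota:\sld\to\sln$ is irreducible. A {\em Hitchin
component} is a connected component of the space of conjugacy classes
of reductive representations that contains a Fuchsian one. Hitchin
showed that it is a ball.

The geometry of these representations was understood by S. Choi and
W. Goldman for $n=3$ \cite{CG}, and by F. Labourie for every $n$
\cite{L}. To state the result, let $E=\R^n$ and let
$\xi=(\xi^1,\ldots,\xi^{n-1})$ be a continuous map from the circle
$\bd$ to the space of complete flags of $E$. Put $\xi^0=0$ and
$\xi^n=E$. One calls $\xi^1$ a {\em hyperconvex Frenet curve with
osculating flag $\xi$} if, for all positive integers $n_1,\ldots,n_l$
with sum $p\leq n$, the sum
\begin{equation}\label{sum}
\xi^{n_1}(x_1)+\cdots+\xi^{n_l}(x_l)
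\end{equation}
is direct whenever the $x_i$ are distinct, and tends to $\xi^p(x)$ when
the $x_i$ tend to $x$ while staying distinct.

\begin{theorem}\label{A}{\sc [Labourie]}
A representation in a Hitchin component admits an equivariant
hyperconvex Frenet curve $\bd\to\PP(E)$.
\end{theorem}

\begin{theorem}\label{B}{\sc [Labourie]}
A representation $\rho$ in a Hitchin component is discrete and
faithful. It is also purely loxodromic: for $\gamma\neq1$, the
eigenvalues of $\rho(\gamma)$ are real and have distinct moduli.
\end{theorem}

These are Theorems 1.4 and 1.5 of \cite{L}. We give a short and
elementary proof of both, and of their refinement
\cite[Theorem 4.1]{L}, which adds the Anosov property and Property (H).

Here is the idea. We choose finitely many closed geodesics on $S$.
Their lifts cut out a family of arcs of $\bd$. We call a representation
{\em nested} if each of these arcs carries an eigenbasis of the
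corresponding holonomy, in such a way that the change of basis from an
arc to a smaller one is a totally positive matrix. This amounts to
finitely many strict inequalities, so it is an open condition. The
bases span nested simplices in the exterior powers of $E$, and these
simplices shrink to the points of the curve. Finally, the condition is
closed. Indeed, an invertible limit of totally positive matrices is
totally positive as soon as $n-1$ crossratios of minors stay bounded,
and for our matrices these crossratios are bounded by eigenvalues of
the representation.

Beyond basic linear algebra and hyperbolic geometry, we use only the
theorems of Perron and Birkhoff on matrices with positive entries.

\subsection{Description of the article}
\begin{itemize}
\item \ref{s:tp}: {\bf Totally positive matrices.} We prove the lemma
on limits just mentioned.
\item \ref{s:def}: {\bf Anosov and nested representations.} We give the
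definitions.
\item \ref{s:main}: {\bf Statement of the main results.} We state the
full theorem and reduce it to two propositions.
\item \ref{s:curve}: {\bf Limit curves.} We construct the curve of a
nested representation and show that its Pl\"ucker coordinates are
increasing.
\item \ref{s:frenet}: {\bf Hyperconvexity, Property (H) and
contraction.} We deduce all the required properties of this curve.
\item \ref{s:open}: {\bf Openness.} Nested representations form an open
set, which contains a given Fuchsian representation.
\item \ref{s:closed}: {\bf Closedness.} They also form a closed set.
\item \ref{s:app}: {\bf Appendix: the family of arcs.}
\end{itemize}

\subsection{Discussion of earlier proofs}

The proof in \cite{L} combines structural stability, a delicate study
of hyperconvex curves and their limits, and an irreducibility statement
that comes from Higgs bundles. Total positivity was brought into the
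subject by V. Fock and A. Goncharov \cite{FG}, and the positivity of
limit curves and of holonomies is their discovery.

The proof closest to ours is the one given for all $\Theta$-positive
representations by O. Guichard, F. Labourie and A. Wienhard \cite{GLW},
and completed by them with J. Beyrer and B. Pozzetti \cite{BGLPW}. It
is free of Higgs bundles. There, openness comes from the stability of
Anosov representations. Closedness comes from a study of limits of
positive maps, together with a collar lemma in the spirit of G.-S. Lee
and T. Zhang \cite{LZ}. The Frenet property needs a separate argument.
X. Flamm, N. Tholozan, T. Wang and T. Zhang \cite{FTWZ} recently
extended this theory to real closed fields. They show that positivity
is expressed by finitely many conditions, and their proof of closedness
again uses the collar lemma.

We borrow several ideas. From \cite{GLW,BGLPW} we keep the plan of
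showing first that a limit representation is loxodromic. The
monotonicity of crossratios, which bounds them by periods, appears in
\cite{MZ,BGLPW}. Nested domains given by totally positive matrices were
used for free groups by J.-P. Burelle and N. Treib \cite{BT}. The
principle that positivity persists as long as transversality does is
well known \cite{Lu,SS,GLW}. Lemma \ref{limit} is a variant of the
classical test of total positivity by corner minors
\cite[Chapter 2]{P}, and inequalities such as Lemma \ref{ineq} are
studied in general in \cite{Sk}. Using a third point of the curve to
define a norm, as in Paragraph \ref{contraction}, is an idea from
\cite[Section 6]{L}.

The simplification has two sources. First, one family of simplices
gives openness, the continuous curve and the Frenet limits, so that no
stability theorem is needed. Second, in Section \ref{s:closed} a
rescaling by a Perron eigenvector, followed by Lemma \ref{limit}, takes
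the place of the collar lemma or of irreducibility. We take limits of
matrices only, never of curves. On the other hand, unlike \cite{BGLPW},
we treat only $\sln$ and obtain no explicit collar inequality.

\section{Totally positive matrices}\label{s:tp}

Let $M$ be a real $n\times n$ matrix. For subsets $R,T$ of
$\{1,\ldots,n\}$ with $k$ elements, let $M_{RT}$ be the minor with rows
$R$ and columns $T$. These minors are the entries of $\Lambda^kM$ in
the basis $e_R=e_{r_1}\wedge\cdots\wedge e_{r_k}$, where
$r_1<\cdots<r_k$ are the elements of $R$. The matrix $M$ is {\em
totally positive} if all its minors are positive. Since
$\Lambda^k(MM')=\Lambda^kM\,\Lambda^kM'$, such matrices form a
semigroup.

Write $R\leq R'$ if $r_i\leq r'_i$ for all $i$, and $R<R'$ if moreover
$R\neq R'$. The least and greatest subsets are
$$
\alpha=\{1,\ldots,k\},\qquad \omega=\{n-k+1,\ldots,n\}.
$$
When the denominators do not vanish, we put
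$$
[R,R';T,T']=\frac{M_{RT}\,M_{R'T'}}{M_{RT'}\,M_{R'T}},\qquad
b_k(M)=[\alpha,\omega;\alpha,\omega].
$$
These crossratios do not change when rows or columns of $M$ are
rescaled. The main result of this section is the following.

\begin{lemma}\label{limit}
Let $M_m$ be totally positive matrices converging to an invertible
matrix $M$. If the sequence $b_k(M_m)$ is bounded for each
$1\leq k\leq n-1$, then $M$ is totally positive.
\end{lemma}

\subsection{Proof of Lemma \ref{limit}}

We start with an inequality.

\begin{lemma}\label{ineq}
For a totally positive matrix, $[R,R';T,T']>1$ whenever $R<R'$ and
$T<T'$.
\end{lemma}
\proof We have $[R,R';T,T']\,[R',R'';T,T']=[R,R'';T,T']$, and likewise
for columns. One can pass from $R$ to $R'$ by steps that each raise one
element by $1$: raise the largest $r_i$ such that $r_i<r'_i$. So we may
assume that $R,R'$ differ by one step, and that $T,T'$ do too. Then the
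Desnanot--Jacobi identity for the submatrix with rows $R\cup R'$ and
columns $T\cup T'$ reads
$$
M_{RT}M_{R'T'}-M_{RT'}M_{R'T}
=M_{R\cap R',\,T\cap T'}\;M_{R\cup R',\,T\cup T'},
$$
the empty minor being $1$. The right hand side is positive. \qed

Now we prove Lemma \ref{limit}. For a totally positive matrix, put
$c(R,T)=[\alpha,R;\alpha,T]$. In the product
$$
b_k=c(R,T)\,[\alpha,R;T,\omega]\,[R,\omega;\alpha,\omega]
$$
each factor is at least $1$, so $1\leq c(R,T)\leq b_k$. Hence, for
arbitrary $R,R',T,T'$,
$$
[R,R';T,T']=\frac{c(R,T)\,c(R',T')}{c(R,T')\,c(R',T)}\leq b_k^2 .
$$
We apply this to $M_m$ and pass to the limit. The minors of $M$ are
nonnegative, and there is a constant $C$ such that
$$
M_{RT}\,M_{R'T'}\leq C\,M_{RT'}\,M_{R'T}.
$$
Let $R$ and $T'$ be given. The invertible matrix $\Lambda^kM$ has no
zero row and no zero column, so we can choose $T$ and $R'$ that make
the left hand side positive. Thus $M_{RT'}>0$. Finally $\det M>0$,
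since $M$ is invertible. \qed

\subsection{Two classical theorems}

The {\em open simplex} of $\PP(\R^N)$ is the set of lines spanned by
vectors with positive coordinates. Its {\em Hilbert metric}
$d(x,y)=\max_{i,j}\log(x_iy_j/x_jy_i)$ induces the usual topology, and
does not change when the coordinates are rescaled by positive numbers.
Let $A$ be an $N\times N$ matrix with positive entries. It sends the
closed simplex into the open one.
\begin{itemize}
\item {\sc [Perron]} \cite[Chapter XIII]{G} The matrix $A$ has a simple
positive eigenvalue that exceeds the moduli of all the others. The
corresponding left and right eigenvectors can be taken with positive
coordinates, and no other eigenline lies in the open simplex.
\item {\sc [Birkhoff]} \cite{Bi} If the image under $A$ of the simplex
has Hilbert diameter at most $\delta$, then $A$ is
$\tanh(\delta/4)$-Lipschitz for the Hilbert metric.
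\end{itemize}
Applying Perron's theorem to every $\Lambda^kM$ shows that {\em the
eigenvalues of a totally positive matrix $M$ are positive and
distinct}, as F. Gantmacher and M. Krein observed \cite{GK}.

\subsection{Frames and simplices}

A {\em frame} is an ordered basis of $E$, up to multiplying its vectors
by nonzero scalars that all have the same sign. The group $\sln$ acts
on frames. We regard a basis as an invertible matrix, and write
$$
B'\prec B
$$
if $B^{-1}B'$ is totally positive for suitable representatives. For
arbitrary representatives it is then totally positive up to sign. The
relation $\prec$ is transitive, open and invariant under $\sln$.

For $0\leq k\leq n$, let $\Delta^k(B)\subset\PP(\Lambda^kE)$ be the
open simplex associated with the basis $(e_R)$, where
$B=(e_1,\ldots,e_n)$. Then
\begin{equation}\label{nest}
B'\prec B\implies\overline{\Delta^k(B')}\subset\Delta^k(B).
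\end{equation}
We view $k$-planes of $E$ as points of $\PP(\Lambda^kE)$.

\section{Anosov and nested representations}\label{s:def}

From now on we fix a Fuchsian representation $\iota\circ\rho_0$. We use
$\rho_0$ to identify $\Gamma$ with a cocompact lattice of $\sld$, and
$\bd$ with $\PP(\R^2)$. We orient this circle so that the positive
quadrant runs from $[1:0]$ to $[0:1]$. For $\gamma\neq1$, let
$\gamma^+$ and $\gamma^-$ be its attracting and repelling fixed points.
The pairs $(\gamma^-,\gamma^+)$ are dense in $(\bd)^2$
\cite[Section 5.3]{Be}.

\subsection{Anosov representations}

Let $\xi$ be a continuous $\rho$-equivariant map from $\bd$ to the
space of flags. Suppose that $\xi$ is {\em transverse}, that is,
$\xi^k(x)\oplus\xi^{n-k}(y)=E$ for all $k$ and all $x\neq y$. For
$a\neq b$, the space $E$ is then the direct sum of the lines
$$
L_k=L_k(a,b)=\xi^k(a)\cap\xi^{n-k+1}(b),\qquad 1\leq k\leq n,
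$$
which vary continuously. Attach these lines to every unit vector
tangent to the geodesic of $\mathbb H^2$ going from $a$ to $b$. The
spaces $\Hom(L_i,L_j)$ descend to line bundles over the unit tangent
bundle $US$. The geodesic flow lifts to these bundles, since the lines
are constant along its orbits.

The representation $\rho$ is {\em Anosov with limit curve $\xi$} if,
for $i<j$, the lifted flow contracts $\Hom(L_i,L_j)$ at a uniform
exponential rate for some continuous norm. It then dilates the dual
bundle $\Hom(L_j,L_i)$. This is the notion of $n$-Anosov representation
of \cite[Section 3]{L}, with developing map $(L_n,\ldots,L_1)$. A
representation is {\em quasi-Fuchsian} if it lies in the connected
component of a Fuchsian representation in the set of Anosov ones.

\subsection{Nested representations}

An {\em arc} $(a,b)$ is the open interval of $\bd$ running positively
from $a$ to $b\neq a$. Its closure is an ordered interval. We write
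$J\Subset I$ for $\overline J\subset I$. An arc $I$ is {\em axial} if
its stabiliser in $\Gamma$ is nontrivial. The stabiliser is then
infinite cyclic, and we denote by $\eta_I$ the generator such that
$I=(\eta_I^-,\eta_I^+)$. In a family of arcs, a pair $J\Subset I$ is
{\em tight} if no member $K$ of the family satisfies
$J\Subset K\Subset I$. The next lemma is proved in the appendix.

\begin{lemma}\label{arcs}
There is a family $\cI$ of axial arcs, consisting of finitely many
$\Gamma$-orbits, with the following properties.
\begin{enumerate}
\item[(a)] Every point of $\bd$ has a basis of neighbourhoods
$I_1\Supset I_2\Supset\cdots$ in $\cI$.
\item[(b)] Every proper closed subset of $\bd$ lies in a member of
$\cI$.
\item[(c)] The tight pairs form finitely many $\Gamma$-orbits, and any
two members $J\Subset I$ of $\cI$ are joined by a finite chain of tight
pairs.
\end{enumerate}
\end{lemma}

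We fix such a family. A representation $\rho:\Gamma\to\sln$ is {\em
nested} if there is a $\rho$-equivariant map $I\mapsto B_I$ from $\cI$
to the space of frames such that
\begin{enumerate}
\item[(N1)] the matrix of $\rho(\eta_I)$ in $B_I$ is
$\pm\diag(\lambda_1,\ldots,\lambda_n)$, with
$0<\lambda_1<\cdots<\lambda_n$;
\item[(N2)] if $J\Subset I$, then $B_J\prec B_I$.
\end{enumerate}
If $\gamma^+\in I$ and $\gamma^-\notin\overline I$, then
$\gamma I\Subset I$, and therefore $\rho(\gamma)B_I\prec B_I$. In other
words, for $I\in\cI$,
\begin{equation}\label{hol}
\gamma^+\in I,\ \gamma^-\notin\overline I\implies
\hbox{the matrix of a lift of $\rho(\gamma)$ in $B_I$ is totally
positive.}
\end{equation}
By (a), every $\gamma\neq1$ admits such an arc $I$.

\section{Statement of the main results}\label{s:main}

Here is the full statement, which contains Theorems \ref{A} and
\ref{B}.

\begin{theorem}\label{main}{\sc [Labourie]}
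Let $\rho$ be a representation in a Hitchin component. Then $\rho$ is
quasi-Fuchsian, and there is a continuous $\rho$-equivariant curve of
flags $\xi$ such that
\begin{enumerate}
\item[(1)] $\xi^1$ is a hyperconvex Frenet curve with osculating flag
$\xi$;
\item[(2)] Property (H) holds: for distinct $x,y,z$ and
$1\leq k\leq n-1$,
$$
\xi^k(y)\oplus\xi^{n-k-1}(x)\oplus
\big(\xi^k(z)\cap\xi^{n-k+1}(x)\big)=E;
$$
\item[(3)] $\rho$ is Anosov with limit curve $\xi$;
\item[(4)] $\rho$ is discrete, faithful and purely loxodromic.
\end{enumerate}
\end{theorem}

We split it into two propositions. The first is proved in Sections
\ref{s:curve} and \ref{s:frenet}, and the second in Sections
\ref{s:open} and \ref{s:closed}.

\begin{proposition}\label{P1}
Every nested representation has a continuous equivariant curve of flags
for which (1)--(4) hold.
\end{proposition}

\begin{proposition}\label{P2}
The set of nested representations contains $\iota\circ\rho_0$, and is
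open and closed in $\Hom(\Gamma,\sln)$.
\end{proposition}

\noindent{\sc Proof of Theorem \ref{main}: }Choose $\iota\circ\rho_0$
in the given Hitchin component. Being nested is invariant under
conjugation, so by Proposition \ref{P2} every representation in the
component is nested. Proposition \ref{P1} gives (1)--(4). The component
is thus a connected set of Anosov representations containing a Fuchsian
one, so its members are quasi-Fuchsian. \qed

\section{Limit curves}\label{s:curve}

In this section and the next, $\rho$ is a nested representation.

\subsection{Construction of the curve}

\begin{proposition}\label{curve}
There is a continuous $\rho$-equivariant map $\xi$ from $\bd$ to the
space of flags such that
\begin{enumerate}
\item[(i)] the simplices $\Delta^k(B_I)$ with $x\in I\in\cI$ form a
basis of neighbourhoods of $\xi^k(x)$ in $\PP(\Lambda^kE)$;
\item[(ii)] for $\gamma\neq1$, the space $\xi^k(\gamma^+)$ is the sum
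of the eigenlines of $\rho(\gamma)$ for its $k$ eigenvalues of largest
modulus;
\item[(iii)] $\xi$ is transverse.
\end{enumerate}
\end{proposition}
\proof Fix $k$ and write $\Delta_I=\Delta^k(B_I)$. By (\ref{nest}) and
Lemma \ref{arcs}(c), the Hilbert diameter of $\overline{\Delta_J}$ in
$\Delta_I$ is bounded by a constant $\delta$ for all tight pairs, and
hence for all pairs $J\Subset I$ in $\cI$.

Let $I_1\Supset I_2\Supset\cdots$ be a basis of neighbourhoods of $x$
in $\cI$. By Birkhoff's theorem, the diameter of
$\overline{\Delta_{I_m}}$ in $\Delta_{I_1}$ is at most
$\delta\tanh(\delta/4)^{m-2}$ for $m\geq2$. These decreasing compact
sets therefore shrink to a point, which we call $\xi^k(x)$. If
$x\in I\in\cI$, then $I_m\Subset I$ for large $m$, so
$\xi^k(x)\in\Delta_I$. This proves (i). It follows that $\xi^k(x)$ does
not depend on the sequence and that $\xi^k$ is equivariant. Continuity
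follows from (i) and the inclusion $\xi^k(I)\subset\Delta_I$. The span
of the first $k$ vectors of $B_{I_m}$ is a vertex of
$\overline{\Delta_{I_m}}$, so it converges to $\xi^k(x)$. Thus $\xi(x)$
is a limit of flags, and is a flag.

For (ii), choose $I$ as in (\ref{hol}). Then $\xi^k(\gamma^+)$ is an
eigenline of $\Lambda^k\rho(\gamma)$ lying in $\Delta_I$. By Perron's
theorem it is the dominant one.

For (iii), let $x\neq y$, and choose $I\in\cI$ with $x\in I$ and
$y\notin\overline I$. For $z\in\bd$, consider the nonzero linear form
$f_z:w\mapsto w\wedge\xi^{n-k}(z)$ on $\Lambda^kE$, defined up to
scale. Suppose that $\gamma^+\in I$ and $\gamma^-\notin\overline I$. By
(ii) applied to $\gamma^{-1}$, the form $f_{\gamma^-}$ is the dominant
left eigenvector of $\Lambda^k\rho(\gamma)$. By (\ref{hol}) and
Perron's theorem, we can take its coefficients in the frame $B_I$ to be
positive. By density, $y$ is a limit of such points $\gamma^-$, so we
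can take the coefficients of $f_y$ to be nonnegative. Hence $f_y$
vanishes nowhere on $\Delta_I$, which contains $\xi^k(x)$. \qed

\subsection{From axial arcs to all arcs}

A basis or a frame is {\em adapted} to the arc $(a,b)$ if its $k$-th
vector spans $L_k(a,b)$ for every $k$. Equivalently, its first $k$
vectors span $\xi^k(a)$ and its last $k$ vectors span $\xi^k(b)$. By
(N1) and Proposition \ref{curve}(ii), the frame $B_I$ is adapted to
$I$.

\begin{proposition}\label{all}
Let $I\in\cI$. One can attach an adapted frame $B(J)$ to every arc
$J\subset I$, in such a way that $B(I)=B_I$, and that
$B(J')\prec B(J)$ whenever $J'\Subset J$.
\end{proposition}
\proof Identify $\overline I$ with $[0,1]$. The arcs $J=(a,b)\subset I$
form a convex set. So we can choose adapted bases $B(J)$ depending
continuously on $J$, with $B(I)$ representing $B_I$. For
$J'=(c,d)\Subset J$, let
$$
M(J,J')=B(J)^{-1}B(J').
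$$
This is a continuous family of invertible matrices on the connected set
$Q=\{0\leq a<c<d<b\leq1\}$. Its minor $M_{\omega\alpha}$ does not
vanish, because $\xi^k(c)$ is transverse to $\xi^{n-k}(a)$. Its minor
$M_{\alpha\omega}$ does not vanish, because $\xi^k(d)$ is transverse to
$\xi^{n-k}(b)$. Hence each $b_k(M)$ is a continuous real function on
$Q$.

Choose $K\in\cI$ with $K\Subset I$. Both $B_K$ and $B(K)$ are adapted
to $K$. So by (N2) there is a diagonal matrix $\varepsilon$ with
diagonal entries $\pm1$ such that $M(I,K)\varepsilon$ is totally
positive. The subset of $Q$ on which $M\varepsilon$ is totally positive
is thus nonempty. It is open, and it is closed by Lemma \ref{limit}, so
it is all of $Q$. When $J'$ tends to $J$, the matrix $M\varepsilon$
tends to $\varepsilon$. Therefore $\varepsilon$ is the identity. \qed

\begin{coro}\label{mono}
Every arc $J$ has an adapted frame, equal to $B_J$ if $J\in\cI$, with
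the following property. For $1\leq k\leq n-1$ and $x\in J$, the
coordinates $w_R(x)$ of $\xi^k(x)$ in this frame can be normalised by
$w_\alpha=1$, and each $w_R$ with $R\neq\alpha$ is then a positive and
strictly increasing function on $J$.
\end{coro}
\proof By Lemma \ref{arcs}(b), choose $I\in\cI$ containing $J$, with
$I=J$ if $J\in\cI$. We use the frame $B(J)$. For $x<y$ in $J$, let
$J'=(x,y)$. The matrix $M=B(J)^{-1}B(J')$ is totally positive. The
columns $\alpha$ and $\omega$ of $\Lambda^kM$ represent $\xi^k(x)$ and
$\xi^k(y)$, so
\begin{equation}\label{ratio}
w_R(x)=\frac{M_{R\alpha}}{M_{\alpha\alpha}},\qquad
w_R(y)=\frac{M_{R\omega}}{M_{\alpha\omega}},\qquad
\frac{w_R(y)}{w_R(x)}=[\alpha,R;\alpha,\omega].
\end{equation}
We conclude by Lemma \ref{ineq}. \qed

\section{Hyperconvexity, Property (H) and contraction}\label{s:frenet}

We prove Proposition \ref{P1}, taking the four assertions in order.

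\subsection{The Frenet property}

Fix $I\in\cI$, and frames $B(J)$ as in Proposition \ref{all}.

\begin{lemma}\label{wedge}
Let $x_1<\cdots<x_l$ be points of an arc $J\subset I$, and let
$n_1,\ldots,n_l$ be positive integers with sum $p\leq n$. Then the sum
(\ref{sum}) is direct and belongs to $\Delta^p(B(J))$.
\end{lemma}
\proof We use induction on $l$, the empty sum being represented by
$1\in\Lambda^0E$. Choose $y>x_l$ in $J$. Let $J'=(x_1,y)\Subset J$ and
$B(J')=(e_1,\ldots,e_n)$. By induction, the sum of the spaces
$\xi^{n_i}(x_i)$ with $i\geq2$ is direct, and is represented by a
multivector $\sum_Rw_Re_R$ with all $w_R>0$. Since $B(J')$ is adapted,
$\xi^{n_1}(x_1)$ is represented by $e_1\wedge\cdots\wedge e_{n_1}$. Now
$$
e_1\wedge\cdots\wedge e_{n_1}\wedge\sum_Rw_Re_R
=\sum_{R\subset\{n_1+1,\ldots,n\}}w_R\,e_{\{1,\ldots,n_1\}\cup R}.
$$
This multivector has nonnegative coordinates, and it is nonzero because
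$p\leq n$. So the sum (\ref{sum}) is direct and belongs to
$\overline{\Delta^p(B(J'))}$, which lies in $\Delta^p(B(J))$ by
(\ref{nest}). \qed

Every finite subset of $\bd$ lies in some $I\in\cI$, so (\ref{sum}) is
direct for all distinct points $x_i$. Let $x\in I\in\cI$. When the
$x_i$ tend to $x$, they eventually lie in $I$, and the sum then lies in
$\Delta^p(B_I)$. By Proposition \ref{curve}(i), it tends to $\xi^p(x)$.
This proves (1).

\subsection{Property (H)}

Apply Corollary \ref{mono} to the arc with endpoints $x$ and $y$ that
contains $z$, and reverse the order of the basis if necessary. We get a
basis whose first $j$ vectors span $\xi^j(y)$ and whose last $j$
vectors span $\xi^j(x)$, for every $j$. In this basis no coordinate of
$\xi^k(z)$ vanishes, so $\xi^k(z)$ is transverse to every coordinate
subspace of dimension $n-k$.

The sum $\xi^k(y)\oplus\xi^{n-k-1}(x)$ is the hyperplane spanned by the
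$e_i$ with $i\neq k+1$. Its intersection with the line
$\xi^k(z)\cap\xi^{n-k+1}(x)$ is
$$
\xi^k(z)\cap\langle e_k,e_{k+2},\ldots,e_n\rangle=0.
$$
This proves (2).

\subsection{Contraction}\label{contraction}

Describe a unit tangent vector $v$ of $\mathbb H^2$ by a triple
$(a,x,b)$. Here the geodesic of $v$ goes from $a$ to $b$, and
$x\in(a,b)$ is an endpoint of the perpendicular geodesic through the
base point of $v$. The geodesic flow moves $x$ towards $b$.

By transversality, $\xi^k(x)$ is the graph of a linear map from
$L_1\oplus\cdots\oplus L_k$ to $L_{k+1}\oplus\cdots\oplus L_n$. Let
$\sigma(v)$ be the component of this map in $\Hom(L_k,L_{k+1})$. This
defines a continuous section over $US$. In the frame that Corollary
\ref{mono} attaches to $(a,b)$, we have
$$
\sigma(v)\,e_k=w_R(x)\,e_{k+1},\qquad R=\{1,\ldots,k-1,k+1\}.
$$
So $\sigma$ never vanishes, and we define a continuous norm by
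$\Vert\sigma\Vert=1$. Along an orbit, the parallel section
$e_k\mapsto e_{k+1}$ has norm $1/w_R(x)$, which is strictly decreasing.
The time one map of the flow therefore multiplies norms by a continuous
function on $US$ that is everywhere less than $1$. Since $US$ is
compact, $\Hom(L_k,L_{k+1})$ is contracted at a uniform exponential
rate. For $i<j$, the bundle $\Hom(L_i,L_j)$ is a tensor product of such
bundles. This proves (3).

\subsection{Faithfulness and discreteness}

By (\ref{hol}), $\rho$ is purely loxodromic, and hence faithful.
Suppose that $\rho(\gamma_m)$ tends to the identity. Then
$\xi^1(\gamma_mx)\to\xi^1(x)$ for every $x$. Since $\xi^1$ is a
homeomorphism onto its image, $\gamma_mx\to x$ for every $x$. Thus
$\gamma_m$ tends to the identity in $\sld$, and $\gamma_m=1$ for large
$m$. This proves (4), and Proposition \ref{P1}. \qed

\section{Openness}\label{s:open}

\subsection{Small deformations}

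\begin{lemma}\label{open}
The set of nested representations is open.
\end{lemma}
\proof Let $\rho$ be nested, and choose one arc $I$ in each of the
finitely many orbits in $\cI$. For $\rho'$ close to $\rho$, a lift of
$\rho'(\eta_I)$ still has distinct positive eigenvalues. So there is a
frame $B'_I$ that satisfies (N1) for $\rho'$, and tends to $B_I$ when
$\rho'$ tends to $\rho$. It is fixed by $\rho'(\eta_I)$, so the formula
$B'_{\gamma I}=\rho'(\gamma)B'_I$ defines an equivariant map on $\cI$
satisfying (N1). By Lemma \ref{arcs}(c) and the transitivity of
$\prec$, Condition (N2) has to be checked on finitely many pairs only.
Since $\prec$ is an open relation, it holds for $\rho'$ close to
$\rho$. \qed

\subsection{Fuchsian representations}

\begin{lemma}\label{fuchs}
The representation $\iota\circ\rho_0$ is nested.
\end{lemma}
\proof In a suitable basis of $E$, the representation $\iota$ is the
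$(n-1)$-th symmetric power of $\R^2$ with its monomial basis. For
$I\in\cI$, choose $g_I\in SL(2,\R)$ sending the positive quadrant of
$\PP(\R^2)$ to $I$. It is unique up to a diagonal matrix on the right,
and $\iota(\diag(t,t^{-1}))=\diag(t^{n-1},t^{n-3},\ldots,t^{1-n})$. So
the frame $B_I=\iota(g_I)$ is well defined and equivariant. Condition
(N1) holds because $g_I^{-1}\eta_Ig_I=\pm\diag(t,t^{-1})$ with $0<t<1$.

If $J\Subset I$, then $h=\pm g_I^{-1}g_J$ has positive entries for one
choice of sign. It remains to check the classical fact that $\iota(h)$
is totally positive. As $\det h=1$, the trace of $h$ exceeds $2$. So
$h=\exp Z$, where $Z$ is a positive multiple of $h-h^{-1}$ and
therefore has positive off-diagonal entries. Then $d\iota(Z)$ is
tridiagonal, with positive entries next to the diagonal. Acting as a
derivation on $\Lambda^kE$, it sends $e_R$ to a multiple of $e_R$ plus
a combination, with positive coefficients, of all the $e_{R'}$ for
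which $R'$ is obtained by moving one element of $R$ by $\pm1$. Any two
subsets are joined by such moves. After adding a large scalar matrix,
we thus have a nonnegative matrix each of whose entries is positive in
some power. Its exponential has positive entries, and is a positive
multiple of $\Lambda^k\iota(h)$. \qed

\section{Closedness}\label{s:closed}

Together with Lemmas \ref{open} and \ref{fuchs}, the next lemma proves
Proposition \ref{P2}.

\begin{lemma}\label{closed}
A limit of nested representations is nested.
\end{lemma}

\subsection{Bounding the crossratios}

\begin{lemma}\label{bound}
Let $J\Subset I$ be members of $\cI$. There is an integer $N$,
depending only on $I$ and $J$, such that for every nested
representation $\rho$ and every $1\leq k\leq n-1$,
$$
b_k(B_I^{-1}B_J)\leq(\lambda_n/\lambda_1)^{kN},
$$
where the $\lambda_i$ are the eigenvalues of $\rho(\eta_I)$ as in (N1).
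\end{lemma}
\proof Write $J=(c,d)$, and choose $N$ such that $\eta_I^Nc>d$ in $I$.
Consider the positive increasing function $w_\omega$ on $I$ given by
Corollary \ref{mono}. By (N1) and the equivariance of $\xi$,
$$
w_\omega(\eta_Ix)=\mu\,w_\omega(x),\qquad
\mu=\frac{\lambda_{n-k+1}\cdots\lambda_n}{\lambda_1\cdots\lambda_k}
\leq(\lambda_n/\lambda_1)^k.
$$
Since $B_J$ is adapted to $J$, Formula (\ref{ratio}) gives
$$
b_k(B_I^{-1}B_J)=\frac{w_\omega(d)}{w_\omega(c)}
\leq\frac{w_\omega(\eta_I^Nc)}{w_\omega(c)}=\mu^N.
$$
\qed

\subsection{Proof of Lemma \ref{closed}}

Let $\rho_m$ be nested representations, with frames $B^m_I$, converging
to $\rho$. For each $I$, the eigenvalues of $\rho_m(\eta_I)^{\pm1}$ are
bounded. So by Lemma \ref{bound},
\begin{equation}\label{sup}
\sup_m\,b_k\big((B^m_I)^{-1}B^m_J\big)<\infty
\qquad\hbox{for all $k$ and all $J\Subset I$ in $\cI$.}
\end{equation}

{\em First step: for $\gamma\neq1$, a lift of $\rho(\gamma)$ has
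distinct positive eigenvalues.} Choose $I$ as in (\ref{hol}). Let
$g_m\in SL(n,\R)$ be the lift of $\rho_m(\gamma)$ whose matrix $M_m$ in
the frame $B^m_I$ is totally positive. We are free to rescale the
vectors of $B^m_I$ by positive numbers. By Perron's theorem, we can do
so in such a way that $(1,\ldots,1)$ is the dominant eigenvector of
$M_m$. Each row of $M_m$ then sums to the spectral radius of $g_m$. The
entries are positive, so the sequence $M_m$ is bounded.

Along a subsequence, $g_m$ converges to a lift $g$ of $\rho(\gamma)$,
and $M_m$ converges to a matrix $M$ with the same characteristic
polynomial as $g$. In particular $\det M=1$. The numbers $b_k(M_m)$ are
bounded, by (\ref{sup}) with $J=\gamma I$. By Lemma \ref{limit}, $M$ is
totally positive. So its eigenvalues, which are those of $g$, are
positive and distinct.

\medskip
{\em Second step: convergence of the frames.} Represent now each
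$B^m_I$ by unit vectors. Since $\cI$ is countable, we may pass to a
subsequence along which all these vectors converge. By the first step,
the eigenvalues of $\rho(\eta_I)$ have distinct moduli, and the $i$-th
vector of $B^m_I$ converges to an eigenvector for the $i$-th smallest
of them. The limit of $B^m_I$ is therefore a basis. The resulting
frames $B_I$ are $\rho$-equivariant, and they satisfy (N1) by the first
step.

Let $J\Subset I$ be members of $\cI$. Up to sign, the invertible matrix
$B_I^{-1}B_J$ is a limit of totally positive matrices
$\pm(B^m_I)^{-1}B^m_J$. By (\ref{sup}) and Lemma \ref{limit}, we get
$B_J\prec B_I$. This is (N2), so $\rho$ is nested. \qed

\section{Appendix: the family of arcs}\label{s:app}

We prove Lemma \ref{arcs}. Let $\phi_t$ be the geodesic flow of
$\mathbb H^2$. The geodesic perpendicular to a unit vector $v$ at its
base point bounds a half-plane into which $v$ points. Let $O(v)$ be the
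arc at infinity of this half-plane. We have $O(\phi_1v)\Subset O(v)$.
Since the pairs $(\gamma^-,\gamma^+)$ are dense, there is an axial arc
$K$ such that
\begin{equation}\label{between}
O(\phi_1v)\Subset K\Subset O(v).
\end{equation}
The same arc $K$ works for all vectors close to $v$. As $US$ is
compact, there are finitely many $\Gamma$-orbits of axial arcs whose
union $\cI$ contains, for every $v$, an arc satisfying (\ref{between}).

For (a), apply (\ref{between}) to the vectors $\phi_mv$, $m\geq1$,
where $v$ points to the given point. For (b), note that a proper closed
subset lies in an arc, and that every arc has the form $O(\phi_1v)$.

For (c), call {\em axis} of an arc the geodesic joining its endpoints.
The axes of the members of $\cI$ project to finitely many closed
geodesics, so only finitely many of them meet a given compact subset of
$\mathbb H^2$. Let $J\Subset I$ be members of $\cI$. Their axes are
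joined by a common perpendicular, of length $t>0$ say, so that $I=O(v)$
and $J=O(\phi_tv)$ for some $v$. The axis of any arc between $J$ and
$I$ meets this segment. Hence only finitely many members of $\cI$ lie
between $J$ and $I$, and a maximal chain from $J$ to $I$ consists of
tight pairs. If the pair $J\Subset I$ is itself tight, then $t<1$ by
(\ref{between}). An element of $\Gamma$ then moves the perpendicular
into a fixed compact set, which leaves finitely many possibilities for
the pair. \qed

\end{document}
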